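\documentclass[prd,preprint,aps,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\eV}{\,{\rm eV}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\Mpl}{M_{\rm pl}}
\newcommand{\vp}{\varphi}

\begin{document}

\title{A Floor on Higgs Portal Dark Matter for Arbitrary Initial Misalignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light scalar with the coupling $A\phi H^\dagger H$ is set in motion by the Standard Model plasma and can make up the dark matter. Existing predictions of its abundance assume an initial field value, and for masses $m\lesssim10^{-5}\eV$ they depend strongly on it. We remove this assumption. The minimum of the abundance over the initial value is a Bessel transform of the thermal Higgs condensate, and it defines a sharp ceiling $A_{\rm max}(m)$ on the coupling. We bound this transform using a few stated properties of the condensate. For $m\lesssim4\times10^{-5}\eV$, a positivity property of the kernel prevents the mass thresholds from cancelling. This gives $A\lesssim4\times10^{-9}\eV$ down to $m=10^{-8}\eV$, however the initial value is tuned. For $m\gtrsim2\times10^{-3}\eV$ we bound the effect of the electroweak crossover and evaluate the source at next-to-next-to-leading order, finding $A_{\rm max}\simeq1.2\times10^{-5}\eV\,(m/{\rm eV})^{3/4}$. The transform has opposite signs in the two ranges. There is therefore at least one intermediate ``blind'' mass at which the abundance can be tuned away, and we show that there are only finitely many.
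\end{abstract}

\maketitle

\section{Introduction}

A coherently oscillating scalar field is one of the simplest candidates for dark matter (DM)~\cite{misalignment}. Its abundance is ordinarily inherited from an unknown initial displacement, so cosmology says little about its couplings. The situation changes when the scalar couples linearly to the Standard Model (SM). The hot plasma then exerts a force on the field and produces an abundance that grows with the coupling~\cite{Buchmuller,BG,Chun}.

The minimal example is the super-renormalizable Higgs portal of Piazza and Pospelov~\cite{PP}. Its cosmology was worked out by Batell, Ghalsasi and Rai~\cite{BGR}, who found three regimes. Above a few meV, thermal misalignment fixes a relic density line in the mass-coupling plane, and larger couplings overproduce DM unless the initial value is fine tuned. Below about $10^{-5}\eV$, the line moves by orders of magnitude between the two initial values they consider. In between, the electroweak transition produces a series of peaks and valleys. This leaves open whether any coupling is actually excluded, since the initial value might be chosen to undo the work of the plasma. For this reason overproduction is sometimes not counted as a constraint at all; see Ref.~\cite{Nakayama} for a recent example.

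In this work we determine what a choice of initial value can and cannot achieve. The relic abundance has the form
\begin{equation}
\frac{\Omega_\phi}{\Omega_{\rm DM}}=\frac{(\vp_i-\vp_\star)^2}{\vp_{\rm DM}^2}+\frac{A^2}{A_{\rm max}^2(m)}\,,
\label{eq:main}
\end{equation}
where $\vp_i$ is the initial displacement from the vacuum, and $\vp_\star$, $\vp_{\rm DM}$ and $A_{\rm max}$ do not depend on it. The last term is a floor on the abundance. It is proportional to the square of an oscillatory integral over the whole thermal history, so it could be very small or zero. Our main task is to bound that integral from below.

We obtain three results. First, the floor is nonzero throughout the low mass regime, where it has a lower bound in closed form. The resulting ceiling on $A$ is given in Table~\ref{tab:low}. Second, at high masses the relic density line is itself the ceiling, so the fine-tuning caveat can be dropped. We compute this line at next-to-next-to-leading order (NNLO) in Table~\ref{tab:high}. Third, the floor vanishes on a finite and nonempty set of intermediate masses.

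The closest earlier work is that of Batell, Ghalsasi, Ghosh and Rai~\cite{BGGR}, who studied a scalar coupled to one free fermion. They wrote the solution as a sum of two Bessel modes, one of which has a coefficient independent of the initial value at leading order. They evaluated the coefficients in the small and large mass limits, and showed that a phase offset near $\pi/2$ at large mass suppresses isocurvature. The form of Eq.~(\ref{eq:main}) is implicit in their solution. What we add is control of the sign and size of the floor for the SM source, which changes sign and passes through a crossover.

Abundances for general dilatonic couplings were computed in Refs.~\cite{CS1,CS2,AFM,HHT}, and kicks from mass thresholds were studied in Refs.~\cite{DN,Burrage}. Shtanov analyzed the excitation of the $f(R)$ scalaron by the electroweak crossover~\cite{Shtanov}. To our knowledge, none of these works gives a bound that holds for every initial value.

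Like Ref.~\cite{BGR}, we assume a radiation era that begins well before both the crossover and the onset of oscillations, with no later entropy production. We neglect scalar self-interactions and thermal damping. Our treatment of the scalar evolution is analytic throughout.

Section~\ref{sec:model} defines the model. Section~\ref{sec:cosmo} states the thermal input, derives the floor, and bounds it in each mass region. Section~\ref{sec:constraints} gives the consequences for fifth forces and isocurvature, and Sec.~\ref{sec:conclusions} concludes. Three appendices contain the supporting derivations.

\section{Higgs Portal Model}
\label{sec:model}

The scalar potential is
\begin{equation}
V=-\mu^2H^\dagger H+\lambda(H^\dagger H)^2+\tfrac12m_\phi^2\phi^2+A\,\phi\,H^\dagger H\,,
\end{equation}
and we take $A>0$. In the vacuum, $\langle H^\dagger H\rangle=v^2/2$ with $v=246\GeV$, and $\phi_0=-Av^2/2m_\phi^2$. We work with the displacement and the physical mass,
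\begin{equation}
\vp\equiv\phi-\phi_0\,,\qquad m^2=m_\phi^2-\frac{A^2}{2\lambda}\,.
\end{equation}
From now on $A\phi_0$ is absorbed into $\mu^2$, so that $m_h^2=2\mu^2=2\lambda v^2$ at tree level. The mixing angle with the Higgs boson is $\theta=Av/m_h^2$. Where running matters, $A$ is the $\overline{\rm MS}$ coupling at the top mass.

\section{Cosmology}
\label{sec:cosmo}

\subsection{Thermal Source}

The plasma acts on $\phi$ through the gauge-invariant condensate $\langle H^\dagger H\rangle$. The response of the vacuum condensate to $\vp$ converts $m_\phi$ into $m$. The remainder is the source,
\begin{equation}
\ddot\vp+3H\dot\vp+m^2\vp=-A\,c\,T^2\,,\qquad
c\equiv\frac{\langle H^\dagger H\rangle_T-\langle H^\dagger H\rangle_0}{T^2}\,,
\label{eq:eom}
\end{equation}
where $H$ on its own denotes the Hubble rate.

We evaluate $c$ at $\vp=0$. This requires $|A\vp|\ll\mu^2$, and it omits a thermal mass squared. The latter is at most of order $A^2/\lambda$, and at most of order $A^2T^4/\mu^4$ well below the crossover. It is negligible when
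\begin{equation}
A^2\ll\lambda\,\max(m^2,H_c^2)\,,
\label{eq:linear}
\end{equation}
where $H_c\simeq3.6\times10^{-5}\eV$ is the Hubble rate at the crossover temperature $T_c=159.5\GeV$~\cite{DR}. All our statements refer to this linear regime. For the couplings in our tables, Eq.~(\ref{eq:linear}) holds by about seven orders of magnitude or more.

\subsection{Higgs Condensate and Electroweak Crossover}
\label{sec:input}

It is convenient to define
\begin{equation}
z\equiv\frac{T_c^2}{T^2}\,,\qquad b\equiv\frac{v^2}{2T_c^2}=1.19\,,\qquad f\equiv-c\,.
\end{equation}
At high temperature, $c\simeq c_\infty-bz$ with $c_\infty\simeq0.1$. At low temperature, a particle of mass $M_j\propto v$ with $g_j$ states lowers the condensate by $(\rho_j-3p_j)/m_h^2$. Thus $f$ approaches the free gas expression
\begin{equation}
f_0=\sum_j\frac{g_jM_j^2}{m_h^2}\,{\cal J}_\pm\!\left(\frac{M_j^2}{T^2}\right),\qquad
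{\cal J}_\pm(\eta)=\frac1{2\pi^2}\sum_{n\ge1}\frac{(\pm1)^{n+1}}{n^2}\int_0^\infty\! d\tau\,e^{-\tau-n^2\eta/4\tau}\,,
\label{eq:f0}
\end{equation}
with the upper sign for bosons (App.~\ref{app:low}). We include $W,Z,h,t,b,\tau,c$, with $g_j=6,3,1,12,12,4,12$ and $M_j=80.4$, $91.2$, $125$, $173$, $4.2$, $1.78$, $1.3\GeV$. The function $f_0(z)$ decreases from $f_0(0)=1.38$.

We will not need the detailed profile of the crossover. We assume only the following properties.
\begin{itemize}
\item[(a)] For $T\ge T_c$, $\langle H^\dagger H\rangle_T\le0.3\,T^2$. Equivalently, $f\ge bz-0.3$ for $z\le1$.
\item[(b)] For $z\ge1$, $f$ decreases monotonically to zero.
\item[(b$'$)] For $z\ge1$, $f-f_0$ decreases monotonically to zero. This implies (b).
\item[(c)] When the running of the couplings is neglected, $c(0)>0$ and
\begin{equation}
{\cal V}\equiv\int_0^\infty dz\,z^{-1/4}\,|c''(z)|<\infty\,.
\end{equation}
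\end{itemize}

These properties are supported by perturbation theory and by the lattice results of Ref.~\cite{DR}. Between 140 and $162\GeV$ the lattice data are fitted by $v(T)=0.23\,T\sqrt{162-T/{\rm GeV}}$~\cite{KL}, where $\langle H^\dagger H\rangle_T\simeq T^2/6+v^2(T)/2$. The condensate is therefore about $0.23\,T^2$ at $T_c$, and it falls towards $0.1\,T^2$ at higher temperature, in agreement with (a). In App.~\ref{app:low} we prove (b$'$) in the broken phase of the one-loop potential, which covers $T\lesssim150\GeV$. Between $150\GeV$ and $T_c$, the fit gives $f'$ between $-0.6$ and $-0.9$. This is steeper than $f_0'\simeq-0.3$, as (b$'$) requires.

For (c), note that $c'+b$ is proportional to the susceptibility of the condensate. It rises from nearly zero to a single peak at $z\simeq1$~\cite{DR} and then falls to $b$. If the peak height is $P$, then ${\cal V}\simeq2P-b$. The fit, which smooths the peak, gives $P\simeq2.1$. We allow $P$ up to $3b$ and use ${\cal V}=6$ in numerical statements. This value is an estimate, and we keep the dependence on ${\cal V}$ explicit.

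\subsection{Initial Conditions and the Abundance Floor}
\label{sec:floor}

The argument of this subsection holds for any scale factor $a(t)$. Let $u$ solve Eq.~(\ref{eq:eom}) without the source, with $u=1$ and $\dot u=0$ at the initial time $t_i$. The Wronskian $Q=a^3(u\dot\vp-\dot u\vp)$ obeys $\dot Q=-Aa^3u\,c\,T^2$. At late times it equals
\begin{equation}
Q=a_i^3\dot\vp_i-A\int_{t_i}^\infty dt\,a^3u\,c\,T^2\,,
\label{eq:Q}
\end{equation}
which does not contain $\vp_i$.

Define $\rho_\phi=\frac12(\dot\vp^2+m^2\vp^2)$, and similarly $\rho_u$. They satisfy the identity
\begin{equation}
4\rho_u\rho_\phi=(\dot u\dot\vp+m^2u\vp)^2+\frac{m^2Q^2}{a^6}\,.
\end{equation}
Changing $\vp_i$ adds a multiple of $u$ to $\vp$. The bracket is therefore linear in $\vp_i$ with slope $2\rho_u$, and it vanishes at exactly one value, $\vp_\star$. Hence
\begin{equation}
\rho_\phi=\rho_u\left[(\vp_i-\vp_\star)^2+\vp_\perp^2\right],\qquad
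\vp_\perp=\frac{mQ}{2a^3\rho_u}\,.
\label{eq:quadrature}
\end{equation}
A late oscillation has two independent components, and the initial value can cancel only one. Spatial variations of $\vp_i$ do not help, since in the linear theory the nonzero Fourier modes add their own positive energy. We set $\dot\vp_i=0$ for now and relax this in Sec.~\ref{sec:summary}.

\subsection{Scalar Field Dynamics}

We now hold the number of degrees of freedom $g_*$ fixed while the scalar is produced, as in Refs.~\cite{BGR,BGGR}. Then $H=1/2t=\gamma T^2/\Mpl$, with $\gamma=\sqrt{\pi^2g_*/90}$ and $\Mpl=2.435\times10^{18}\GeV$. Define
\begin{equation}
x=mt=\frac{T_*^2}{T^2}\,,\qquad T_*^2=\frac{m\Mpl}{2\gamma}\,,\qquad
x_c=\frac{T_*^2}{T_c^2}\simeq\frac{m}{7\times10^{-5}\eV}\,,
\end{equation}
so that $x=x_cz$. For $x_i\to0$ and $a^3=x^{3/2}$,
\begin{equation}
u=\Gamma(\tfrac54)\left(\frac2x\right)^{1/4}J_{1/4}(x)\,,\qquad
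a^3\rho_u\to\frac{\sqrt2\,\Gamma(\frac54)^2}{\pi}\,m^2=0.370\,m^2\,.
\end{equation}
Equations~(\ref{eq:Q}) and (\ref{eq:quadrature}) give
\begin{equation}
\vp_\perp=-\frac{\sqrt\pi\,\Gamma(\frac34)}{2\,\Gamma(\frac54)}\,\frac{AT_*^2}{m^2}\,\bar c\,,\qquad
\bar c\equiv\int_0^\infty dx\,k(x)\,c(x/x_c)\,,
\label{eq:cbar}
\end{equation}
where
\begin{equation}
k(x)=\frac{x^{1/4}J_{1/4}(x)}{N}\,,\qquad N=\frac{2^{1/4}\Gamma(\frac34)}{\sqrt\pi}\,.
\end{equation}
The kernel integrates to one, so $\bar c$ is an average of $c$ with an oscillating weight.

We divide $\rho_\phi$ by the entropy density $s=4\gamma^2T^3$ and compare with $\rho_{\rm DM}/s=0.44\eV$~\cite{Planck}. The result is Eq.~(\ref{eq:main}), with $\vp_{\rm DM}=1.09\,\Mpl\sqrt{{\rm eV}/T_*}$ and
\begin{equation}
A_{\rm max}=\frac{2^{7/4}\gamma\,m}{\Gamma(\frac34)\,|\bar c|}\sqrt{\frac{\rho_{\rm DM}}{s\,T_*}}
=\frac{1.43\times10^{-6}\eV}{|\bar c|}\left(\frac{m}{\rm eV}\right)^{3/4}\left(\frac{g_*}{106.75}\right)^{5/8}.
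\label{eq:Amax}
\end{equation}

To bound $|\bar c|$ from below we use two primitives of the kernel,
\begin{equation}
K(x)=\int_0^xdy\,k(y)\,,\qquad R(x)=\int_0^xdy\,[K(y)-1]\,.
\end{equation}
Appendix~\ref{app:kernel} proves the following:
\begin{gather}
|1-K(x)|\le0.971\,x^{-1/4}\,,\qquad |R(x)|\le0.971\,x^{-1/4}\,,\label{eq:K1}\\
K(x)\ge\tfrac38\quad{\rm for}\quad x\ge\tfrac23\,,\qquad K(\tfrac35)<0.35\,,\label{eq:K2}\\
0\le k(x)\le2\sqrt{x/\pi}\quad{\rm and}\quad k'(x)>0\quad{\rm for}\quad 0<x\le1\,.\label{eq:K3}
\end{gather}
The essential fact is Eq.~(\ref{eq:K2}). Although $k$ changes sign infinitely often, its running integral never returns to zero.

We will also need the exact solution for an exponential source, $c=e^{-px}$. Equation~(\ref{eq:eom}) becomes $D\vp=-(AT_*^2/m^2)e^{-px}$, with $D=x\partial_x^2+\frac32\partial_x+x$. It is solved by
\begin{equation}
\vp=\frac{AT_*^2/m^2}{(1+p^2)^{3/4}}
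\left[\int_0^p\frac{e^{-qx}\,dq}{(1+q^2)^{1/4}}-\int_0^1\frac{\sin(qx)\,dq}{(1-q^2)^{1/4}}\right].
\label{eq:exact}
\end{equation}
Indeed, $D$ turns both integrands into total derivatives in $q$, and the two integrals become $1-(1+p^2)^{3/4}e^{-px}$ and $1$.

The first integral in Eq.~(\ref{eq:exact}) does not oscillate. The second has the same form as $u\propto\int_0^1\cos(qx)(1-q^2)^{-1/4}dq$, with a sine in place of the cosine. At late times the oscillations of both come from the endpoint $q=1$, and they differ in phase by exactly $\pi/2$. Equation~(\ref{eq:exact}) is therefore the solution of least abundance. Reading off its amplitude and initial value gives
\begin{equation}
c=e^{-px}:\qquad \bar c=\frac1{(1+p^2)^{3/4}}\,,\qquad
\vp_\star=\frac{AT_*^2}{m^2}\,\bar c\int_0^p\frac{dq}{(1+q^2)^{1/4}}\,.
\label{eq:exp}
\end{equation}

\subsection{Relic Density Bounds}

We divide the mass range into three regions, which nearly coincide with those of Ref.~\cite{BGR}.

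\subsubsection{\textbf{Region I} $(m\gtrsim2\times10^{-3}\eV)$}

First neglect the running, and integrate Eq.~(\ref{eq:cbar}) by parts twice. Since $K(0)=R(0)=0$, and $1-K$ and $R$ vanish at infinity,
\begin{equation}
\bar c=c(0)+\frac1{x_c}\int_0^\infty dz\,R(x_cz)\,c''(z)\,.
\label{eq:parts}
\end{equation}
Property (c) and Eq.~(\ref{eq:K1}) then give
\begin{equation}
|\bar c-c(0)|\le0.971\,{\cal V}\,x_c^{-5/4}\,.
\label{eq:high}
\end{equation}
This bounds the combined effect of the crossover and all later thresholds. With $c(0)\simeq0.11$, it shows that
\begin{equation}
\bar c>0\qquad{\rm for}\qquad m>1.7\times10^{-3}\eV\,({\cal V}/6)^{4/5}\,.
\label{eq:positive}
\end{equation}
For ${\cal V}=6$, the relative correction to $\bar c$ is at most $11\%$ at $m=10^{-2}\eV$ and below $0.1\%$ at $1\eV$.

At large mass the source is thus effectively constant. Setting $p=0$ in Eq.~(\ref{eq:exp}) gives $\vp_\star=0$. A field that starts at its vacuum value already has the least possible abundance, and tuning cannot lower it.

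It remains to compute the high temperature value of $c$. In App.~\ref{app:high} we combine the known hard and soft parts of the SM pressure~\cite{GV,LM} to obtain
\begin{equation}
c_\infty=Z\left\{\frac16-\frac{\hat m}{2\pi}
+\frac1{16\pi^2}\left[G\,(0.390-\ln\hat m)+y_t^2\ln2+6\lambda
+\sqrt{\frac{11}6}\,\frac{3g^3+g'^3}{4\hat m}\right]+{\cal O}(g^3)\right\}.
\label{eq:NNLO}
\end{equation}
Here $G=3g^2+g'^2$ and $\hat m^2=G/16+y_t^2/4+\lambda/2$. The couplings are evaluated at $\bar\mu=4\pi e^{-\gamma_E}T$. The factor $Z=A(\bar\mu)/A(m_t)$ runs like the Higgs mass parameter,
\begin{equation}
\frac{d\ln Z}{d\ln\bar\mu}=\frac{3}{8\pi^2}\left(y_t^2+2\lambda-\frac G4\right).
\label{eq:Z}
\end{equation}

At this order, running adds to $c$ a term linear in $\ln T$. The Mellin transform of $J_{1/4}$ gives $\int k\ln x\,dx=\ln2+\frac12\psi(\frac34)+\frac12\psi(\frac12)=-0.83$. The running is therefore included by evaluating $c_\infty$ at $T=1.5\,T_*$.

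The results are in Table~\ref{tab:high}. The NNLO term is about $15\%$ of the total, and we estimate the remaining uncertainty at $10\%$. Within this accuracy, the ceiling agrees with the relic density line of Ref.~\cite{BGR}.

\begin{table}[t]
\caption{The ceiling in Region I for $g_*=106.75$. The couplings are approximate SM values at $\bar\mu$, run from those of Ref.~\cite{Buttazzo}. The fourth column lists the three terms in the braces of Eq.~(\ref{eq:NNLO}).}
\label{tab:high}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m$ [eV] & $(g^2,g'^2,y_t^2,\lambda)$ & $Z$ & LO, NLO, NNLO & $c_\infty$ & $A_{\rm max}$ [eV]\\ \hline
$10^{-2}$ & $(0.39,0.14,0.57,0.06)$ & 1.10 & $0.167-0.080+0.017$ & 0.114 & $4.0\times10^{-7}$\\
$1$ & $(0.38,0.14,0.49,0.04)$ & 1.13 & $0.167-0.075+0.016$ & 0.122 & $1.2\times10^{-5}$\\
$10^{4}$ & $(0.35,0.15,0.38,0.02)$ & 1.17 & $0.167-0.067+0.015$ & 0.134 & $1.1\times10^{-2}$
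\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{\textbf{Region II} $(4\times10^{-5}\eV\lesssim m\lesssim2\times10^{-3}\eV)$}

We have shown that $\bar c>0$ above this region, and we show below that $\bar c<0$ beneath it. By Eq.~(\ref{eq:parts}) and dominated convergence, $\bar c$ is continuous in $m$. It must therefore vanish somewhere in Region II. At such a blind mass, the choice $\vp_i=\vp_\star$ leaves no relic in the linear theory. No bound that is independent of the initial value can cover every mass.

There are only finitely many blind masses, provided $c$ takes its one-loop form at sufficiently low temperature. That form is bounded and analytic in a half-plane ${\rm Re}\,z\ge z_1$ (App.~\ref{app:low}). Write $\bar c=x_c\int dz\,k(x_cz)\,c(z)$ and split the integral at $z_1$. The part with $z<z_1$ is $x_c^{3/2}$ times an entire function of $x_c$. In the rest, write $J_{1/4}$ as a sum of two Hankel functions and rotate their contours to $z_1+e^{\pm i\pi/4}\mathbb R_+$. Both integrals then converge exponentially for $|\arg x_c|<\pi/4$. Thus $\bar c$ is analytic for $m>0$ and not identically zero, so it has finitely many zeros in Region II. At every other mass, $A_{\rm max}$ is finite.

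Locating the zeros requires the profile of the crossover, and we give only an illustration. Take the mean-field form $c=c(0)-b\min(z,1)$, of the type used in Ref.~\cite{Shtanov}. Equation~(\ref{eq:parts}) gives
\begin{equation}
\bar c=c(0)+b\,\frac{R(x_c)}{x_c}
=c(0)-b+\frac{8b\,x_c^{3/2}}{15\sqrt\pi}\left(1-\frac{x_c^2}{21}+\frac{x_c^4}{858}-\dots\right).
\end{equation}
The first zero is at $x_c\simeq2.6$, or $m\simeq1.8\times10^{-4}\eV$. At a distance $\delta m$ from it, $A_{\rm max}\simeq2\times10^{-9}\eV\,|m/\delta m|$, so the gap in the bound is narrow. The true profile will shift this zero and may add others.

The resonance peaks of Ref.~\cite{BGR} are computed at fixed $\vp_i$, and any such curve must lie below the ceiling. For ${\cal V}=6$ and $m\ge3\times10^{-3}\eV$, Eq.~(\ref{eq:high}) limits a peak to about twice the smooth Region I line.

\subsubsection{\textbf{Region III} $(x_c\le3/5,\ m\lesssim4\times10^{-5}\eV)$}

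In this region Eqs.~(\ref{eq:K2}) and (\ref{eq:K3}) imply that $K(x)\ge K(x_c)$ for all $x\ge x_c$. Let $F(x)$ be any function that decreases monotonically to zero on $[x_c,\infty)$. Integrating by parts,
\begin{equation}
\int_{x_c}^\infty dx\,k\,F=\int_{x_c}^\infty dx\,[K(x)-K(x_c)]\,(-F')
\ge\left[\tfrac38-K(x_c)\right]F(\tfrac23)\ge0\,.
\label{eq:monotone}
\end{equation}

We first fix the sign of $\bar c$. For $x<x_c$ we use (a). Both $k$ and $bx/x_c-0.3$ increase there, so Chebyshev's integral inequality gives $\int_0^{x_c}kf\,dx\ge(b/2-0.3)K(x_c)$. For $x>x_c$ we use (b) and Eq.~(\ref{eq:monotone}). Together,
\begin{equation}
-\bar c\ \ge\ 0.29\,K(x_c)+\left[\tfrac38-K(x_c)\right]f\big|_{T=\sqrt{3/2}\,T_*}\ >\ 0\,.
\label{eq:sign}
\end{equation}
There is thus no blind mass in Region III. This conclusion uses only (a) and (b), and does not require a weakly coupled plasma.

A sharper bound follows from (b$'$). Write $-\bar c=\bar f_0+\int k\,(f-f_0)\,dx$. Equation~(\ref{eq:f0}) expresses $f_0$ as a superposition of exponentials in $1/T^2$, and hence in time. Equation~(\ref{eq:exp}) then gives its transform at every mass:
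\begin{gather}
\bar f_0=\sum_j\frac{g_jM_j^2}{2\pi^2m_h^2}\,S_\pm\!\left(\frac{M_j^2}{4T_*^2}\right),\qquad
S_\pm(q)=\sum_{n\ge1}\frac{(\pm1)^{n+1}}{n^2}\,I(n^2q)\,,\label{eq:f0bar}\\
I(q)=\int_0^\infty\frac{e^{-\tau}\,d\tau}{(1+q^2/\tau^2)^{3/4}}\,.\nonumber
\end{gather}
Since $I$ is positive and decreasing, every species contributes with the same sign.\footnote{As a check, the single-fermion integral of Ref.~\cite{BGGR} is $F_J=-\frac N2S_-(1/4x_\psi)$ in our notation. Its limits are $-0.338$ for $x_\psi\gg1$ and $-4.25\,x_\psi^{3/2}$ for $x_\psi\ll1$, in agreement with Table~I of that paper.}

The remainder $f-f_0$ contributes a nonnegative amount from $x>x_c$, by Eq.~(\ref{eq:monotone}). For $x<x_c$, property (a) and $f_0\le f_0(0)$ give $f-f_0\ge-(1.68-bz)$. With Eq.~(\ref{eq:K3}),
\begin{equation}
\int_0^{x_c}dx\,k\,(f-f_0)\ge-\frac{2x_c^{3/2}}{\sqrt\pi}\left(\frac23\times1.68-\frac25\,b\right)\ge-0.73\,x_c^{3/2}\,.
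\end{equation}
We arrive at our main bound,
\begin{equation}
|\bar c|\ \ge\ \bar f_0-0.73\left(\frac{T_*}{T_c}\right)^3.
\label{eq:low}
\end{equation}

The right-hand side is positive throughout Region III. Each exponential in $f_0$ has $p\propto1/x_c$ and a positive weight (App.~\ref{app:low}), so $\bar f_0/x_c^{3/2}$ decreases with $x_c$. It is then enough to check the endpoint $x_c=3/5$, where the two terms are $0.94$ and $0.34$. For $m\le10^{-6}\eV$, the second term, which allows for the symmetric phase, is at most about $3\%$ of the first.

\begin{table}[t]
\caption{The ceiling in Region III for $g_*=86.25$. The fifth column is the upper bound on $A_{\rm max}$ from Eqs.~(\ref{eq:Amax}) and (\ref{eq:low}). The last column is the free gas estimate of the coupling that gives all of the DM for $\vp_i=0$.}
\label{tab:low}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m$ [eV] & $T_*$ [GeV] & $\bar f_0$ & $0.73\,x_c^{3/2}$ & bound on $A$ [eV] & $A_0$ [eV]\\ \hline
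$10^{-8}$ & 2.0 & $4.0\times10^{-4}$ & $1.4\times10^{-6}$ & $3.2\times10^{-9}$ & $6\times10^{-10}$\\
$10^{-7}$ & 6.3 & $2.2\times10^{-3}$ & $4.5\times10^{-5}$ & $3.3\times10^{-9}$ & $4\times10^{-10}$\\
$10^{-6}$ & 20 & $4.5\times10^{-2}$ & $1.4\times10^{-3}$ & $9.0\times10^{-10}$ & $3\times10^{-10}$\\
$10^{-5}$ & 63 & $0.49$ & $4.5\times10^{-2}$ & $5.0\times10^{-10}$ & $3\times10^{-10}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:low} evaluates the bound. Its entries can be checked from $I(q)\simeq0.77$, $0.62$, $0.44$, $0.265$, $0.130$, $0.054$ at $q=\frac14,\frac12,1,2,4,8$, together with $I(0)=1$ and $I\to\Gamma(\frac52)q^{-3/2}$ at large $q$. For $m\ge10^{-8}\eV$, the bound is weakest near $m=4\times10^{-8}\eV$, where it is $3.8\times10^{-9}\eV$.

The light fermions, which were omitted in Ref.~\cite{BGR}, are important for the floor. The factor $a^3$ in Eq.~(\ref{eq:Q}) favors forces that act shortly before oscillations begin. As a result, $b$, $c$ and $\tau$ supply about a quarter of $\bar f_0$ at $10^{-7}\eV$ and nearly nine tenths at $10^{-8}\eV$.

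We estimate that the variation of $g_*$ and radiative corrections shift the last three rows of the table by $10$--$20\%$. The first row is uncertain by about $30\%$, mainly through the scale at which the quark masses are evaluated. Well below $10^{-8}\eV$ the QCD crossover becomes relevant, and we quote no numbers there.

Finally, we compare with the initial condition $\vp_i=0$, which gives the larger of the two couplings in Ref.~\cite{BGR}. By Eq.~(\ref{eq:main}), the observed abundance is then obtained at $A_0=A_{\rm max}(1+\vp_\star^2/\vp_\perp^2)^{-1/2}$. We find $\vp_\star$ by averaging Eq.~(\ref{eq:exp}) with the weights in Eq.~(\ref{eq:f0}). The values of $A_0$ in the first three rows agree with the analytic estimate of Ref.~\cite{BGR} to within $50\%$. Tuning the initial value raises the allowed coupling above $A_0$ by at most a factor of about eight at the tabulated masses.

\subsection{Summary of Results}
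\label{sec:summary}

Under the assumptions of Sec.~\ref{sec:input}, the condition $\Omega_\phi\le\Omega_{\rm DM}$ requires
\begin{equation}
A\lesssim
\begin{cases}
4\times10^{-9}\eV\,, & 10^{-8}\eV\le m\lesssim4\times10^{-5}\eV\,,\\[2pt]
1.2\times10^{-5}\eV\,(m/{\rm eV})^{3/4}\,, & 10^{-2}\eV\lesssim m\lesssim10^{4}\eV\,,
\end{cases}
\label{eq:summary}
\end{equation}
for every initial field value. Equation~(\ref{eq:high}) continues the second bound, with a larger coefficient, down to about $2\times10^{-3}\eV$. The ceiling $A_{\rm max}$ is sharp: each $A<A_{\rm max}$ gives the observed abundance for exactly two values of $\vp_i$.

For sufficiently high reheating temperatures, an initial velocity cannot evade the ceiling either. Suppose the scalar kinetic energy is a fraction $\epsilon_K\ll1$ of the total at the initial temperature $T_i$. Then $|\dot\vp_i|=\sqrt{6\epsilon_K}\,H_i\Mpl$, and the first term of Eq.~(\ref{eq:Q}) shifts $\vp_\perp$ by $1.66\sqrt{\epsilon_K}\,\Mpl T_*/T_i$. The bound becomes
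\begin{equation}
A\le A_{\rm max}\left[1+1.5\sqrt{\epsilon_K}\,\frac{T_*}{T_i}\left(\frac{T_*}{\rm eV}\right)^{1/2}\right].
\end{equation}
For the masses in Table~\ref{tab:low} and $T_i\ge10^9\GeV$, the correction is below $3\%$.

\section{Constraints}
\label{sec:constraints}

\subsection{Fifth Forces}

Scalar exchange produces a Yukawa force of strength $\tilde\alpha\simeq(A/1.7\times10^{-5}\eV)^2$ relative to gravity, for a Higgs-nucleon coupling of $10^{-3}$~\cite{BGR}. The first line of Eq.~(\ref{eq:summary}) gives
\begin{equation}
\tilde\alpha\lesssim6\times10^{-8}\,,\qquad\theta\lesssim6\times10^{-20}\,,
\end{equation}
for force ranges between about $5$~mm and $20$~m. This bound does not assume that the scalar is all of the DM. A stronger Higgs portal force at these ranges, within the linear regime, could not be accommodated by a choice of initial value. It would point to a change in the cosmology or the model, such as low-temperature reheating, entropy production, or additional scalar interactions.

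\subsection{Isocurvature}

An inflationary fluctuation $\delta\vp_i$ produces the isocurvature perturbation ${\cal S}=\delta\vp_i\,\partial\ln\Omega_\phi/\partial\vp_i$ at linear order. For $\Omega_\phi=\Omega_{\rm DM}$, Eq.~(\ref{eq:main}) gives
\begin{equation}
|{\cal S}|=\frac{2\,|\delta\vp_i|}{\vp_{\rm DM}}\sqrt{1-\frac{A^2}{A_{\rm max}^2}}\,.
\end{equation}
The linear term vanishes on the ceiling. In Region I this happens at $\vp_i\simeq0$, and it is the suppression discovered in Ref.~\cite{BGGR}. The same suppression is available at low masses, where it requires $\vp_i$ to lie near the nonzero value $\vp_\star$.

\section{Conclusions}
\label{sec:conclusions}

We have minimized the relic abundance of a Higgs portal scalar over its initial value. At high masses, the minimum lies on the known thermal misalignment line, which we computed at NNLO with a bound on the effect of the crossover. At low masses, where earlier predictions depended strongly on the initial condition, the minimum is strictly positive and limits the coupling to a few times $10^{-9}\eV$. The abundance can be tuned to zero only at finitely many masses, between about $4\times10^{-5}\eV$ and $2\times10^{-3}\eV$, and at least one such mass exists.

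The inequalities are derived for constant $g_*$ and rest on the properties of the condensate listed in Sec.~\ref{sec:input}. We have not determined the number or the precise positions of the blind masses, nor a numerical ceiling between them. Both can be obtained by inserting the lattice condensate and equation of state into Eq.~(\ref{eq:Q}). The positivity argument of Eq.~(\ref{eq:monotone}) is not specific to the Higgs portal. It applies to any linearly coupled scalar whose source, divided by $T^2$, decays monotonically.

\appendix

\section{Properties of the kernel}
\label{app:kernel}

For $|\nu|<\frac12$ and $x>0$, the Mehler--Sonine formula reads~\cite{DLMF}
\begin{equation}
J_\nu(x)=\frac{2\,(x/2)^{-\nu}}{\sqrt\pi\,\Gamma(\frac12-\nu)}\int_1^\infty\frac{\sin(x\tau)\,d\tau}{(\tau^2-1)^{\nu+1/2}}\,.
\end{equation}
Define the absolutely convergent integrals
\begin{equation}
E_n(x)=\frac{\sqrt2}{\pi}\int_1^\infty\frac{e^{ix\tau}\,d\tau}{\tau^n(\tau^2-1)^{3/4}}\,,\qquad n=0,1,2\,.
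\end{equation}
Using $\Gamma(\frac14)\Gamma(\frac34)=\sqrt2\,\pi$, we find $k={\rm Im}\,E_0$ and $E_1(0)=1$. Integration in $x$ then gives $1-K={\rm Re}\,E_1$ and $R=-{\rm Im}\,E_2$.

Rotate the contour to $\tau=1+i\sigma$, on which $|\tau|\ge1$ and $|\tau^2-1|\ge2\sigma$. It follows that
\begin{equation}
|E_n(x)|\le\frac{\sqrt2}{\pi}\int_0^\infty\frac{e^{-x\sigma}\,d\sigma}{(2\sigma)^{3/4}}
=\frac{2^{1/4}}{\Gamma(\frac34)}\,x^{-1/4}<0.971\,x^{-1/4}\,,
\end{equation}
which proves Eq.~(\ref{eq:K1}).

The power series of $J_{1/4}$ gives
\begin{equation}
k=\frac{2x^{1/2}}{\sqrt\pi}\left(1-\frac{x^2}5+\frac{x^4}{90}-\dots\right),\qquad
K=\frac{4x^{3/2}}{3\sqrt\pi}\left(1-\frac{3x^2}{35}+\frac{x^4}{330}-\dots\right),
\end{equation}
and $k'=(\pi x)^{-1/2}(1-x^2+x^4/10-\dots)$. For $x\le1$ these series alternate with nonincreasing terms. This proves Eq.~(\ref{eq:K3}), and it also gives $K(\frac35)<0.35$ and $K(\frac23)>0.39$.

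The local minima of $K$ lie at the second, fourth, and later even zeros of $J_{1/4}$, the first of which is $x\simeq5.91$. At each of them, $K\ge1-0.971\,(5.9)^{-1/4}>\frac38$. Together with $K(\frac23)>0.39$, this proves Eq.~(\ref{eq:K2}).

\section{Condensate in the broken phase}
\label{app:low}

A free species has $\rho-3p=g_jM^2T^2{\cal J}_\pm(M^2/T^2)$, where
\begin{equation}
{\cal J}_\pm(\eta)=\frac1{2\pi^2}\int_0^\infty\frac{q^2\,dq}{\omega\,(e^{\omega}\mp1)}\,,\qquad \omega=\sqrt{q^2+\eta}\,.
\end{equation}
Expand in $e^{-n\omega}$. The $n$th integral is $n^{-2}yK_1(y)$, with $y=n\sqrt\eta$ and $K_1$ the modified Bessel function. The identity $yK_1(y)=\int_0^\infty d\tau\,e^{-\tau-y^2/4\tau}$ then gives Eq.~(\ref{eq:f0}). Substituting $\sigma=n^2/4\tau$,
\begin{equation}
{\cal J}_\pm(\eta)=\frac1{8\pi^2}\int_0^\infty\frac{d\sigma}{\sigma^2}\,e^{-\sigma\eta}\sum_{n\ge1}(\pm1)^{n+1}e^{-n^2/4\sigma}\,.
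\label{eq:laplace}
\end{equation}
The sum is positive for both signs. Hence $f_0(z)$ is positive, decreasing and convex.

Now consider the tree-level Higgs potential plus the one-loop free energy of the gauge bosons and fermions~\cite{DJ}. The Higgs boson supplies about $5\%$ of $f_0$. We keep it as a free gas, so it cancels in $f-f_0$, and we omit it from what follows.

Let $w=h^2/2$, so that the squared masses are $rM_j^2$ with $r=2w/v^2$. The condensate is minus the derivative of the minimized potential with respect to $\mu^2$, which equals $w$. Therefore $f=bz(1-r)$. The free energy density of a species has derivative $g_jT^2{\cal J}_\pm/2$ with respect to its squared mass. The minimum thus satisfies $(v^2/2-w)/T^2=f_0(rz)$, or
\begin{equation}
f(z)=f_0(\tilde z)\,,\qquad\tilde z=z-f(z)/b\,.
\label{eq:gap}
\end{equation}
Differentiating gives
\begin{equation}
f'(z)=\frac{f_0'(\tilde z)}{1+f_0'(\tilde z)/b}\,.
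\end{equation}
The denominator equals $\partial_w^2V/2\lambda$, so at a minimum it lies between 0 and 1. Since $\tilde z<z$ and $f_0$ is convex, $f'(z)\le f_0'(\tilde z)\le f_0'(z)$. Both functions vanish as $z\to\infty$. This proves (b$'$) in this approximation.

By Eq.~(\ref{eq:laplace}), $f_0$ is analytic for ${\rm Re}\,z>0$. There $|f_0|$ and $|f_0'|$ are bounded by their values at ${\rm Re}\,z$. For large enough ${\rm Re}\,z$, Eq.~(\ref{eq:gap}) is therefore a uniform contraction for $f$. Its solution is bounded and analytic in a half-plane, as used in Region II.

\section{Condensate at high temperature}
\label{app:high}

The condensate is the derivative of the pressure with respect to $\mu^2$. We take $T\gg\mu$ and work in $3-2\epsilon$ spatial dimensions. The contribution from momenta of order $\pi T$ is Eq.~(5.3) of Ref.~\cite{LM},
\begin{align}
\frac{\partial p_E}{\partial\mu^2}=\frac{T^2}6-\frac{T^2}{16\pi^2}\bigg[&\frac G4\left(\frac1\epsilon+3\ln\frac{\bar\mu}{4\pi T}+\gamma_E+\frac53+\frac{2\zeta'(-1)}{\zeta(-1)}\right)\nonumber\\
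&+y_t^2\left(\ln\frac{\bar\mu}{8\pi T}+\gamma_E\right)+2\lambda\left(\ln\frac{\bar\mu}{4\pi T}+\gamma_E\right)\bigg].
\label{eq:hard}
\end{align}
The soft pressure is given in Eq.~(35) of Ref.~\cite{GV}. Through two loops, its terms that depend on the thermal Higgs mass $m_3$ are
\begin{equation}
p_M\supset\frac{Tm_3^3}{3\pi}-\frac{T^2}{16\pi^2}\left[6\lambda m_3^2+\frac{m_3}2\left(3g^2m_D+g'^2m_D'\right)+Gm_3^2\left(\frac1{4\epsilon}+\frac34+\ln\frac{\bar\mu}{2m_3}\right)\right].
\end{equation}
Here $m_3^2=\hat m^2T^2-\mu^2$, $m_D^2=\frac{11}6g^2T^2$ and $m_D'^2=\frac{11}6g'^2T^2$. To the order needed, $\partial/\partial\mu^2=-\partial/\partial m_3^2$, so
\begin{equation}
\frac{\partial p_M}{\partial\mu^2}=-\frac{Tm_3}{2\pi}+\frac{T^2}{16\pi^2}\left[6\lambda+\frac{3g^2m_D+g'^2m_D'}{4m_3}+G\left(\frac1{4\epsilon}+\frac14+\ln\frac{\bar\mu}{2m_3}\right)\right].
\label{eq:soft}
\end{equation}

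The poles cancel between Eqs.~(\ref{eq:hard}) and (\ref{eq:soft}). The remaining scale dependence is $-(T^2/16\pi^2)(y_t^2+2\lambda-G/4)\ln\bar\mu$, and it cancels against the running of $A$ in Eq.~(\ref{eq:Z}). Setting $\bar\mu=4\pi e^{-\gamma_E}T$ gives Eq.~(\ref{eq:NNLO}), with the constant
\begin{equation}
\ln2\pi-\frac{\gamma_E}2-\frac16-\frac{\zeta'(-1)}{2\zeta(-1)}=0.390\,.
\end{equation}

\begin{thebibliography}{99}
\bibitem{misalignment} J.~Preskill, M.~B.~Wise and F.~Wilczek, Phys. Lett. B {\bf 120}, 127 (1983); L.~F.~Abbott and P.~Sikivie, {\it ibid.}, 133; M.~Dine and W.~Fischler, {\it ibid.}, 137.
\bibitem{Buchmuller} W.~Buchm\"uller, K.~Hamaguchi, O.~Lebedev and M.~Ratz, Nucl. Phys. B {\bf 699}, 292 (2004), arXiv:hep-th/0404168.
\bibitem{BG} B.~Batell and A.~Ghalsasi, Phys. Rev. D {\bf 107}, L091701 (2023), arXiv:2109.04476.
\bibitem{Chun} E.~J.~Chun, Phys. Lett. B {\bf 825}, 136880 (2022), arXiv:2109.07423.
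\bibitem{PP} F.~Piazza and M.~Pospelov, Phys. Rev. D {\bf 82}, 043533 (2010), arXiv:1003.2313.
\bibitem{BGR} B.~Batell, A.~Ghalsasi and M.~Rai, JHEP {\bf 01}, 038 (2024), arXiv:2211.09132.
\bibitem{Nakayama} K.~Nakayama, arXiv:2603.10915.
\bibitem{BGGR} B.~Batell, A.~Ghalsasi, S.~Ghosh and M.~Rai, arXiv:2603.18132.
\bibitem{CS1} D.~Cyncynates and O.~Simon, Phys. Rev. D {\bf 112}, 055002 (2025), arXiv:2408.16816.
\bibitem{CS2} D.~Cyncynates and O.~Simon, Phys. Rev. Lett. {\bf 135}, 101003 (2025), arXiv:2410.22409.
\bibitem{AFM} A.~Alachkar, M.~Fairbairn and D.~J.~E.~Marsh, Phys. Rev. Lett. {\bf 134}, 191003 (2025), arXiv:2406.06395.
\bibitem{HHT} K.~Hamaguchi, R.~Hayakawa and H.~Takahashi, arXiv:2604.05326.
\bibitem{DN} T.~Damour and K.~Nordtvedt, Phys. Rev. D {\bf 48}, 3436 (1993).
\bibitem{Burrage} C.~Burrage and S.~Sevillano Mu\~noz, arXiv:2603.28881.
\bibitem{Shtanov} Y.~Shtanov, Phys. Lett. B {\bf 820}, 136469 (2021), arXiv:2105.02662; JCAP {\bf 10}, 079 (2022), arXiv:2207.00267; arXiv:2409.05027.
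\bibitem{DR} M.~D'Onofrio and K.~Rummukainen, Phys. Rev. D {\bf 93}, 025003 (2016), arXiv:1508.07161.
\bibitem{KL} K.~Kamada and A.~J.~Long, arXiv:1606.08891, Eq.~(B.1).
\bibitem{Planck} N.~Aghanim {\it et al.} (Planck), Astron. Astrophys. {\bf 641}, A6 (2020), arXiv:1807.06209.
\bibitem{GV} A.~Gynther and M.~Veps\"al\"ainen, JHEP {\bf 01}, 060 (2006), arXiv:hep-ph/0510375.
\bibitem{LM} M.~Laine and M.~Meyer, JCAP {\bf 07}, 035 (2015), arXiv:1503.04935.
\bibitem{Buttazzo} D.~Buttazzo {\it et al.}, JHEP {\bf 12}, 089 (2013), arXiv:1307.3536.
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Sec.~10.9, \url{https://dlmf.nist.gov}.
\bibitem{DJ} L.~Dolan and R.~Jackiw, Phys. Rev. D {\bf 9}, 3320 (1974).
\end{thebibliography}

\end{document}
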